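\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HM}{{\mathcal{HM}}}
\newcommand{\HN}{{\mathcal{HN}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{On Decompositions into Haar Null and Haar Meager Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real line is the union of a null set and a meager set. Jab{\l}o\'nska asked whether every abelian Polish group which is not locally compact is, in the same way, the union of a Haar null set and a Haar meager set. We show that the answer is yes. We also decompose every uncountable solvable Polish group and the permutation group $S_\infty$. The result does not extend to groups with a two-sided invariant metric: we exhibit an uncountable such group in which every Haar meager set is Haar null. Finally, we characterize the countable groups whose countable power can be decomposed.
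\end{abstract}

\maketitle

\section{introduction}

Measure and category are the two standard ways of saying that a set is small, and they can disagree completely. The Liouville numbers, for example, form a comeager set of measure zero. More generally, every uncountable locally compact Polish group is the union of a meager set and a set of Haar measure zero. On the line, this decomposition is the starting point of the Erd\H os--Sierpi\'nski duality between the two notions \cite{oxtoby}.

Outside the locally compact setting there is no Haar measure, and null sets are replaced by the Haar null sets of Christensen \cite{christensen}. Their counterpart in category is the class of Haar meager sets, defined by Darji \cite{darji} for abelian groups and by Dole\v zal, Rmoutil, Vejnar and Vlas\'ak \cite{drvv} in general. Let $G$ be a Polish group. A Borel set $B\subseteq G$ is {\bf Haar null} if some Borel probability measure $\mu$ on $G$ satisfies $\mu(gBh)=0$ for all $g,h\in G$. It is {\bf Haar meager} if, for some continuous map $f$ from a nonempty compact metric space $K$ into $G$, all the sets $f^{-1}(gBh)$ are meager in $K$. We call $\mu$ and $f$ {\bf witnesses}. Subsets of such Borel sets are given the same names. The resulting families $\HN$ and $\HM$ are proper translation invariant $\sigma$-ideals, and Haar meager sets are meager. Proofs can be found in the survey \cite{en}.

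Jab{\l}o\'nska \cite[Problem 4]{jablonska} asked whether every abelian Polish group which is not locally compact can be partitioned into a Haar null set and a Haar meager set. She observed that this is so for $c_0$, $c$ and $\ell_p$, $p\geq 1$. The question was taken up in \cite[Section 5]{drvv}, which contains the best results known to us. There it is shown that a decomposition passes from a closed central subgroup to the whole group, which settles the case of $\R^\N$ and of separable Banach spaces. The same paper treats abelian groups, such as $\Z^\N$, with a base of open subgroups at the identity. These arguments rely on suitable subgroups, which a general abelian Polish group need not have. For $S_\infty$, the work of Dougherty and Mycielski \cite{dm} gives a Haar null set with meager complement. This is a weaker conclusion, since a meager set need not be Haar meager.

In this note we answer Jab{\l}o\'nska's question in the affirmative. In fact, in every uncountable Polish group we find a Cantor set, a measure on it, and a Borel set all of whose left translates are null and comeager in that Cantor set. The method comes from Darji's proof that Haar meager sets form a $\sigma$-ideal \cite[Theorem 2.9]{darji}. There a witness is built as an infinite sum of small pieces, and the Kuratowski--Ulam theorem allows one to examine one piece while all the others are frozen. We take the pieces to be finite and pair each of them with a Borel set which meets all of its translates, but meets them sparsely. Because the other pieces are frozen, these Borel sets do not have to be stable under small perturbations. This is why no structure theory is needed.

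We then turn to nonabelian groups, where translates on both sides must be considered. We show that uncountable solvable Polish groups and $S_\infty$ can be decomposed. Many theorems on Haar null sets extend from abelian groups to groups with a two-sided invariant metric, but this one does not. In the countable power of Hall's universal group, $\HM$ is properly contained in $\HN$. Lastly, we give a combinatorial condition on a countable group $\Gamma$ which is necessary and sufficient for $\Gamma^\N$ to have a decomposition.

These results are proved in Section 2. Section 3 contains an application to duality and some problems.

\section{main results}

Throughout, $G$ is a Polish group with identity $1$, and $\N=\{1,2,\dots\}$. Countable groups carry the discrete topology. We write $\limsup E_n$ for $\bigcap_k\bigcup_{n\ge k}E_n$.

\begin{defn}
The group $G$ is {\bf decomposable} if it is the union of a Haar null set and a Haar meager set.
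\end{defn}

The two sets can always be taken to be Borel and disjoint. We begin with the step in which coordinates are frozen.

\begin{lem}\label{sections}
For $n\in\N$ let $\nu_n$ be a probability measure on a finite set $Q_n$. Let $K=\prod_nQ_n$ and $\nu=\prod_n\nu_n$. Suppose that $E_n\subseteq K$ are Borel sets such that, for every $n$ and every $t\in K$, the section
\[
\{q\in Q_n:(t_1,\dots,t_{n-1},q,t_{n+1},\dots)\in E_n\}
\]
is nonempty and has $\nu_n$-measure at most $2^{-n}$. Then $\limsup E_n$ is $\nu$-null and comeager in $K$.
\end{lem}

\begin{proof}
Fubini's theorem gives $\nu(E_n)\le 2^{-n}$, so $\limsup E_n$ is null by the Borel--Cantelli lemma.

Suppose that $\bigcup_{n\ge k}E_n$ is not comeager for some $k$. This set has the Baire property, so it is meager in some nonempty basic open set $U$. Choose $n\ge k$ such that $U$ does not restrict the $n$th coordinate. Then $U=U'\times Q_n$, where $U'$ is a nonempty open subset of $\prod_{i\ne n}Q_i$, and $E_n\cap U$ is meager in $U$. By the Kuratowski--Ulam theorem, the section of $E_n$ over some point of $U'$ is meager in $Q_n$. Since $Q_n$ is discrete, that section is empty. This contradicts the hypothesis.
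\end{proof}

The next lemma supplies the sets to which Lemma~\ref{sections} will be applied. Its proof uses the construction of Borel maximal independent sets due to Kechris, Solecki and Todorcevic \cite{kst}. If $G$ is abelian, the set $R$ below can be ignored.

\begin{lem}\label{markers}
Let $G$ be uncountable, let $V$ be a neighborhood of $1$, let $R\subseteq G$ be finite and nonempty, and let $m\in\N$. There are finite sets $P\subseteq Q\subseteq V$ with $|P|=m$ and an $F_\sigma$ set $D\subseteq G$ such that, for all $y\in G$ and $r\in R$,
\[
|yPr\cap D|\le 1\qquad\text{and}\qquad yQr\cap D\ne\emptyset .
\]
\end{lem}

\begin{proof}
For a set $P$ of size $m$ put
\[
S=\bigcup_{r\in R}r^{-1}P^{-1}Pr,\qquad Q=P\cup\bigcup_{r\in R}rSr^{-1}.
\]
Every neighborhood of $1$ is infinite, so we can choose $P$ close enough to $1$ that $Q\subseteq V$. The set $S$ is finite and symmetric, and it contains $1$. Choose an open neighborhood $U$ of $1$ with $U^{-1}U\cap S=\{1\}$, and cover $G$ by left translates $U_1,U_2,\dots$ of $U$. Define
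\[
W_i=U_i\setminus\bigcup_{j<i}W_jS,\qquad D=\bigcup_iW_i .
\]
Each $W_i$ is a finite Boolean combination of open sets, so $D$ is $F_\sigma$.

If $x,x'\in D$ are distinct, then $x^{-1}x'\notin S$. This follows from the choice of $U$ when both points lie in the same $W_i$, and from the recursion and the symmetry of $S$ otherwise. For $p,p'\in P$ we have $(ypr)^{-1}(yp'r)\in S$. Hence $|yPr\cap D|\le1$.

Moreover $DS=G$, since $U_i\subseteq\bigcup_{j\le i}W_jS$ for every $i$. Thus, given $y$ and $r$, there is $s\in S$ with $yrs\in D$. This point equals $y(rsr^{-1})r$, which belongs to $yQr$.
\end{proof}

\begin{thm}\label{left}
Let $G$ be uncountable. There are an $F_{\sigma\delta}$ set $A\subseteq G$, a Cantor set $C\subseteq G$ and a Borel probability measure $\mu$ on $C$ such that, for every $g\in G$, the set $gA\cap C$ is $\mu$-null and comeager in $C$.
\end{thm}

\begin{proof}
Fix a complete compatible metric $\rho$ on $G$. It need not be invariant, so we make our infinite products converge as in \cite{ck} and \cite{drvv}. Put $R_0=\{1\}$ and $\delta_0=1$. Suppose that the finite set $R_{n-1}$ and the number $\delta_{n-1}$ have been defined. Choose $0<\delta_n\le\delta_{n-1}/2$ so that distinct points of $R_{n-1}$ are more than $4\delta_n$ apart. Let $V_n$ be a neighborhood of $1$ such that $\rho(vr,r)<\delta_n$ for all $v\in V_n$ and $r\in R_{n-1}$. Apply Lemma~\ref{markers} to $V_n$, $R_{n-1}$ and $m=2^n$ to obtain $P_n$, $Q_n$ and $D_n$. Put $R_n=Q_nR_{n-1}$.

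The space $K=\prod_nQ_n$ is a Cantor set. For $t\in K$ let $f_0(t)=1$ and
\[
f_n(t)=t_nt_{n-1}\cdots t_1\in R_n .
\]
Then $\rho(f_n(t),f_{n-1}(t))<\delta_n$. Hence the maps $f_n$ converge uniformly to a continuous map $f:K\to G$, and $\rho(f(t),f_{n-1}(t))\le2\delta_n$. If $f(t)=f(t')$, the choice of $\delta_n$ gives $f_{n-1}(t)=f_{n-1}(t')$ for all $n$, and therefore $t=t'$. So $f$ is a homeomorphism onto $C=f(K)$.

Let $\nu_n$ be the uniform measure on $P_n$, regarded as a measure on $Q_n$. Let $\mu$ be the image of $\prod_n\nu_n$ under $f$, and let $A=\limsup D_n$. Fix $g\in G$ and put $E_n=f^{-1}(gD_n)$, so that $f^{-1}(gA)=\limsup E_n$. It remains to check the hypothesis of Lemma~\ref{sections}.

Fix $n$. For $t\in K$, the products $t_l\cdots t_{n+1}=f_l(t)f_n(t)^{-1}$ converge as $l\to\infty$. Their limit $a$ depends only on the coordinates after the $n$th. With $r=f_{n-1}(t)\in R_{n-1}$ we have $f(t)=at_nr$. Thus the section of $E_n$ through $t$ is
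\[
\{q\in Q_n:(g^{-1}a)qr\in D_n\}.
\]
By Lemma~\ref{markers}, this set is nonempty and contains at most one point of $P_n$. In particular, its $\nu_n$-measure is at most $2^{-n}$.
\end{proof}

This answers the question of Jab{\l}o\'nska.

\begin{cor}\label{abelian}
Every uncountable abelian Polish group is decomposable.
\end{cor}

\begin{proof}
Take $A$, $C$ and $\mu$ from Theorem~\ref{left}. All two-sided translates are left translates. So $\mu$ witnesses that $A$ is Haar null, and the inclusion of $C$ in $G$ witnesses that $G\setminus A$ is Haar meager.
\end{proof}

To pass to solvable groups we need two permanence properties. The lifting of witnesses used for the first is standard; for measures see \cite{dougherty}.

\begin{lem}\label{permanence}
Let $H$ be a decomposable Polish group. Then $G$ is decomposable in each of the following cases.
\begin{enumerate}
\item There is a continuous homomorphism $\pi$ from $G$ onto $H$.
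\item $H$ is an open normal subgroup of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H=A\cup B$ with $A$ and $B$ Borel, where $A$ is Haar null with witness $\mu$ and $B$ is Haar meager with witness $f:K\to H$.

(1) The map $\pi$ is open and has a Borel right inverse \cite[Theorem 12.17]{kechris}. Hence $\mu$ is the image under $\pi$ of a Borel probability measure $\tilde\mu$ on $G$. By \cite[Lemma 2.10]{darji}, there is a continuous map of the Cantor set onto $K$ under which preimages of meager sets are meager. So we may assume that $K$ is a Cantor set. The map $t\mapsto\pi^{-1}(f(t))$ is lower semicontinuous and has nonempty closed values in a Polish space. Michael's zero-dimensional selection theorem \cite{michael} therefore gives a continuous $\tilde f:K\to G$ with $\pi\circ\tilde f=f$. For all $Y\subseteq H$ and $g,h\in G$ we have
\[
g\pi^{-1}(Y)h=\pi^{-1}(\pi(g)Y\pi(h)).
\]
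Thus $\tilde\mu$ is a witness for $\pi^{-1}(A)$ and $\tilde f$ is a witness for $\pi^{-1}(B)$.

(2) Choose a countable set $T$ with $G=HT$. Let $Y$ be $A$ or $B$, and put $Y'=\bigcup_{c\in T}cYc^{-1}$. Conjugation by $c$ is a topological automorphism of $H$, so the Borel set $Y'$ lies in the same $\sigma$-ideal of $H$ as $Y$.

Let $g,h\in G$. The set $gYh$ misses $H$ unless $gh\in H$. In the latter case write $g=uc$ with $u\in H$ and $c\in T$. Then $ch\in H$ and $gYh\subseteq uY'(ch)$. Hence a witness for $Y'$ in $H$ is a witness for $Y$ in $G$. It follows that $AT$ is Haar null in $G$ and $BT$ is Haar meager in $G$. These two sets cover $G$.
\end{proof}

\begin{thm}\label{solvable}
Every uncountable solvable Polish group is decomposable.
\end{thm}

\begin{proof}
Let $G_i$ be the closure of the $i$th derived subgroup of $G$, so that $G_0=G$. Each $G_i$ is normal in $G$, and $G_i/G_{i+1}$ is abelian by the continuity of commutators. For large $i$ the group $G_i$ is trivial, and hence not open. Let $i$ be the largest index for which $G_i$ is open. The abelian Polish group $G_i/G_{i+1}$ is not discrete, so it is uncountable. Now apply Corollary~\ref{abelian} and both parts of Lemma~\ref{permanence}.
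\end{proof}

We next consider $S_\infty$, the group of permutations of $\N$. Here the role of Lemma~\ref{markers} is played by a count of inversions. If $J\subseteq\N$ is finite and $y:J\to\N$ is injective, let $\inv(y)$ be the number of pairs $a<b$ in $J$ with $y(a)>y(b)$. We write $\Sym(F)$ for the group of permutations which fix every point outside $F$.

\begin{lem}\label{inversions}
For every $m\ge2$ there is $M(m)\in\N$ with the following property. Let $J\subseteq\N$ be finite, let $y:J\to\N$ be injective, and let $F\subseteq J$ have at least $M(m)$ elements. Then the proportion of $\pi\in\Sym(F)$ for which $m$ divides $\inv(y\pi)$ is positive and at most $2/m$.
\end{lem}

\begin{proof}
There is $0<\lambda<1$ such that the mean of any six $m$th roots of unity, not all equal, has modulus at most $\lambda$. Choose $l$ with $\lambda^l<1/m$ and put $M(m)=3l$.

Pick three-element sets $F_1,\dots,F_l\subseteq F$ with $\max F_j<\min F_{j+1}$, and let $\Sigma=\prod_j\Sym(F_j)$. The group $\Sym(F)$ is a union of left cosets of $\Sigma$, and $y$ is arbitrary. So it suffices to prove the estimate for the proportion $p$ of $\pi=\pi_1\cdots\pi_l\in\Sigma$ with $m\mid\inv(y\pi)$.

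Let $J_0=J\setminus\bigcup_jF_j$. The number of inversions of $y\pi$ within $J_0$ does not depend on $\pi$. Neither does the number of inversions between $F_i$ and $F_j$ for $i<j$, since it is the number of $(v,w)\in y(F_i)\times y(F_j)$ with $v>w$. Therefore
\[
\inv(y\pi)=c+\sum_{j=1}^l\psi_j(\pi_j),\qquad
\psi_j(\sigma)=\inv(y\sigma|_{F_j})+\sum_{a\in F_j}\theta(a,\sigma(a)),
\]
where $c$ is a constant and $\theta(a,b)$ is the number of $e\in J_0$ such that $a-e$ and $y(b)-y(e)$ have opposite signs.

For $a,b\in F_j$, the two permutations of $F_j$ which send $a$ to $b$ have opposite signs. So the terms involving $\theta$ cancel in the following sum, and
\[
\sum_{\sigma\in\Sym(F_j)}\sgn(\sigma)\psi_j(\sigma)=\pm(0-1-1+2+2-3)=\mp1 .
\]
Since $\sum_\sigma\sgn(\sigma)=0$, the function $\psi_j$ is not constant modulo any integer greater than $1$. Hence, if $\omega\ne1$ is an $m$th root of unity, the six numbers $\omega^{\psi_j(\sigma)}$ are not all equal. It follows that the mean of $\omega^{\inv(y\pi)}$ over $\pi\in\Sigma$ has modulus at most $\lambda^l$. Averaging over all $m$th roots of unity, we get $|p-1/m|\le\lambda^l<1/m$.
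\end{proof}

\begin{thm}\label{sinfty}
The group $S_\infty$ is decomposable. The Haar null set can be chosen to be $G_\delta$.
\end{thm}

\begin{proof}
Partition $\N$ into finite sets $B_1,B_2,\dots$ of nondecreasing size with $|B_k|\ge2^kM(2^k)$. Let $K$ be the compact subgroup $\prod_k\Sym(B_k)$. Put $n_k=1+\sum_{i<k}|B_i|$. For $x\in S_\infty$ define
\[
N_k(x)=\max\{x(1),\dots,x(n_k)\},\qquad
I_k(x)=\inv\big(x^{-1}|_{\{1,\dots,N_k(x)\}}\big).
\]
The function $I_k$ is locally constant. Hence $D_k=\{x:2^k\mid I_k(x)\}$ is clopen and $A=\limsup D_k$ is $G_\delta$.

Fix $g,h\in S_\infty$. Let $X=gKh$, with the measure $\mu$ carried over from the Haar probability measure of $K$. We show that $A\cap X$ is $\mu$-null and comeager in $X$. It then follows that the Haar measure of $K$ is a witness for $A$, and that the inclusion of $K$ is a witness for the complement of $A$.

Fix $k$. By the choice of $n_k$, there are $u\le n_k$ and $j\ge k$ with $h(u)\in B_j$. Let $C=g(B_j)$. Both $X$ and $\mu$ are invariant under left multiplication by $\Sym(C)$. For $c\in C$ put
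\[
X_c=\{x\in X:x(u)=c\},\qquad F_c=\{a\in C:a<c\}.
\]
The sets $X_c$ partition $X$, and each has measure $1/|C|$.

Let $x\in X_c$ and $\pi\in\Sym(F_c)$. We have $N_k(x)\ge c$, and $\pi$ fixes every integer which is at least $c$. Hence $\pi^{-1}x\in X_c$ and $N_k(\pi^{-1}x)=N_k(x)$. Consequently
\[
I_k(\pi^{-1}x)=\inv(y\pi),\qquad\text{where }y=x^{-1}|_{\{1,\dots,N_k(x)\}} .
\]
Suppose that $|F_c|\ge M(2^k)$. By Lemma~\ref{inversions}, every orbit of $\Sym(F_c)$ in $X_c$ meets $D_k$, and the proportion of the orbit which lies in $D_k$ is at most $2^{1-k}$. Only $M(2^k)$ elements $c\in C$ have $|F_c|<M(2^k)$. Thus
\[
\mu(D_k\cap X)\le 2^{1-k}+M(2^k)/|C|\le3\cdot2^{-k},
\]
and so $\mu(A\cap X)=0$.

Now let $x\in X$ be arbitrary and let $c=\max C$. Then $|F_c|=|C|-1\ge M(2^k)$. Multiplying on the left by elements of $\Sym(C)$, we can move $x$ first into $X_c$ and then into $D_k$. The resulting point $x_k\in D_k\cap X$ agrees with $x$ outside $h^{-1}(B_j)$, where $j\ge k$. Hence $x_k\to x$ as $k\to\infty$. So for every $l$ the relatively open set $X\cap\bigcup_{k\ge l}D_k$ is dense in $X$. Therefore $A\cap X$ is comeager in $X$.
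\end{proof}

Our next aim is to show that Corollary~\ref{abelian} fails for groups with a two-sided invariant metric. Let $\mathbb H$ be Hall's universal group \cite{hall}. It is countable and locally finite, it contains a copy of every finite group, and any two isomorphic finite subgroups of $\mathbb H$ are conjugate. Like every countable power of a countable group, $\mathbb H^\N$ is Polish and has the two-sided invariant metric $d(x,y)=2^{-\min\{n:\,x_n\ne y_n\}}$.

We use the density Hales--Jewett theorem. For a finite set $L$, a {\bf combinatorial line} in $L^d$ is obtained by choosing a nonempty set $I$ of coordinates, fixing the coordinates outside $I$, and letting those in $I$ take a common value which runs through $L$.

\begin{thm}[Furstenberg and Katznelson \cite{fk}]\label{dhj}
For every nonempty finite set $L$ and every $\delta>0$ there is $d\in\N$ such that every subset of $L^d$ with at least $\delta|L|^d$ elements contains a combinatorial line.
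\end{thm}

\begin{lem}\label{density}
Let $L$ be a finite subgroup of $\mathbb H$ and let $\delta>0$. There is a finite subgroup $E$ of $\mathbb H$ such that every subset of $E$ with at least $\delta|E|$ elements contains $aLb$ for some $a,b\in\mathbb H$.
\end{lem}

\begin{proof}
Take $d$ from Theorem~\ref{dhj}, and let $E$ be a copy of the group $L^d$ in $\mathbb H$. A combinatorial line in $L^d$ is a left coset of a subgroup isomorphic to $L$. In $\mathbb H$ this subgroup is conjugate to $L$, so the line has the form $aLb$.
\end{proof}

The proof below iterates this lemma by the usual pigeonhole argument for finding a product inside a set of positive density; compare \cite{tt}.

\begin{thm}\label{hall}
In $\mathbb H^\N$ we have $\HM\subsetneq\HN$. In particular, $\mathbb H^\N$ is not decomposable.
\end{thm}

\begin{proof}
Let $B$ be a Borel Haar meager set with witness $f:K\to\mathbb H^\N$. Since $K$ is compact and $\mathbb H$ is locally finite, there are finite subgroups $L_n$ with $f(K)\subseteq\prod_nL_n$. Put $\delta_1=1$. Given $\delta_n$, let $E_n$ be the group provided by Lemma~\ref{density} for $L_n$ and $\delta_n/2$, and put $\delta_{n+1}=2^{-|E_n|-1}\delta_n$. We give every product of the groups $E_n$ the product of the uniform measures. Let $\mu$ be this measure on $\prod_{n\geq 1}E_n$. We claim that $\mu$ is a witness for $B$.

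Suppose that $\mu(gBh)>0$. Since $f$ is also a witness for $gBh$, we may assume that $g=h=1$. Choose a compact set $F\subseteq B\cap\prod_nE_n$ with $\mu(F)>0$, and then $k$ with $\delta_k\le\mu(F)$. By Fubini's theorem there is $s\in\prod_{n<k}E_n$ such that the compact set
\[
F_k=\Big\{y\in\prod_{n\ge k}E_n:(s,y)\in F\Big\}
\]
has measure at least $\delta_k$.

Let $n\ge k$, and suppose that $F_n\subseteq\prod_{i\ge n}E_i$ is compact and has measure at least $\delta_n$. Consider those $y\in\prod_{i>n}E_i$ for which the section $\{e\in E_n:(e,y)\in F_n\}$ has at least $\delta_n|E_n|/2$ elements. They form a set of measure at least $\delta_n/2$, and each of these sections contains a two-sided translate of $L_n$. Since $E_n$ has only $2^{|E_n|}$ subsets, there is one set $T_n=a_nL_nb_n\subseteq E_n$ for which the compact set
\[
F_{n+1}=\{y:T_n\times\{y\}\subseteq F_n\}
\]
has measure at least $\delta_{n+1}$. This completes the recursion.

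For every $n\ge k$ we have $\{s\}\times T_k\times\dots\times T_n\times F_{n+1}\subseteq F$ and $F_{n+1}\ne\emptyset$. As $F$ is closed, it contains $\{s\}\times\prod_{n\ge k}T_n$. Fix $z\in f(K)$, and let $U$ be the nonempty open set of all $t\in K$ such that $f(t)_n=z_n$ for all $n<k$. For $n<k$ put $a_n=s_nz_n^{-1}$ and $b_n=1$. With $a=(a_n)$ and $b=(b_n)$ we obtain $af(U)b\subseteq F\subseteq B$. So $f^{-1}(a^{-1}Bb^{-1})$ contains $U$ and is not meager. This contradiction proves the claim, and hence $\HM\subseteq\HN$.

To see that the inclusion is proper, let $Z$ be the set of all $x$ such that $x_n=1$ for infinitely many $n$. It is a dense $G_\delta$ set, so it is not Haar meager. By the Borel--Cantelli lemma, a product of uniform measures on sets of size $2^n$ witnesses that $Z$ is Haar null. Finally, a decomposition would make the whole group Haar null, which is impossible.
\end{proof}

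We finish by deciding the question for all countable powers. Let $\Gamma$ be a countable group. By a {\bf translate} of $Q\subseteq\Gamma$ we now mean a set $gQh$ with $g,h\in\Gamma$. We say that $D\subseteq\Gamma$ {\bf splits} $Q$ if every translate of $Q$ meets both $D$ and $\Gamma\setminus D$. Two-sided translates of finite sets were used earlier by Solecki \cite{solecki} to study Haar null sets in product groups.

A {\bf submeasure} on a finite set is a monotone subadditive real function on its subsets which vanishes at $\emptyset$. We need the following special case of a partition theorem for submeasures.

\begin{thm}[Shelah and Zapletal \cite{sz}]\label{szthm}
There is a rule which assigns a real number $s_n$ to each finite sequence $\phi_1,\dots,\phi_{n-1}$ of submeasures on finite sets, and which has the following property. Let $\phi_n$ be a submeasure on a finite set $S_n$ with $\phi_n(S_n)\ge s_n$, for every $n$. Then, in every partition of $\prod_nS_n$ into two Borel sets, one piece contains a product $\prod_nT_n$ with $\phi_n(T_n)\ge2$ for all $n$.
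\end{thm}

\begin{thm}\label{powers}
For a countable group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item Some subset of $\Gamma$ splits some finite subset of $\Gamma$.
\item The group $\Gamma^\N$ is decomposable.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions fail for the trivial group, so assume that $|\Gamma|\ge2$.

Suppose that $D$ splits the finite set $Q$. For all $g,h\in\Gamma$, the proportion of $q\in Q$ with $gqh\in D$ is positive and at most $1-1/|Q|$. Partition $\N$ into finite sets $J_n$ with $(1-1/|Q|)^{|J_n|}\le2^{-n}$. Put
\[
D_n=\{x\in\Gamma^\N:x_i\in D\text{ for all }i\in J_n\},\qquad A=\limsup D_n .
\]
Let $K=Q^\N=\prod_nQ^{J_n}$, with the uniform measure on each factor. For all $g,h\in\Gamma^\N$, Lemma~\ref{sections} applies to the sets $K\cap gD_nh$. Hence $K\cap gAh$ is null and comeager in $K$, and (2) follows.

Now suppose that (1) fails. Call a set {\bf $Q$-free} if it contains no translate of $Q$, and {\bf thin} if it is $Q$-free for some finite $Q$. We claim that the union of two thin sets $Y_1$ and $Y_2$ is thin. There is a single finite set $Q$ such that both are $Q$-free. No set splits $Q$, so every $2$-coloring of $\Gamma$ has a monochromatic translate of $Q$. By the compactness of $2^\Gamma$, there is a finite set $Q'$ such that every $2$-coloring of $Q'$ has a monochromatic translate of $Q$ contained in $Q'$. All translates of $Q'$ have the same property, so none of them lies in $Y_1\cup Y_2$. This proves the claim. In particular, $\Gamma$ is not a finite union of thin sets.

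For finite sets $Q,S\subseteq\Gamma$ with $|Q|\ge2$, let $\phi_Q(S)$ be the least number of $Q$-free sets needed to cover $S$. This number is finite because singletons are $Q$-free, and $\phi_Q$ restricts to a submeasure on every finite set. Moreover $\phi_Q$ is unbounded. Indeed, if it were bounded by an integer $r$, the compactness of $\{1,\dots,r\}^\Gamma$ would give a cover of $\Gamma$ by $r$ sets which are $Q$-free.

Assume that $\Gamma^\N$ is partitioned into a Borel Haar null set $A$ with witness $\mu$ and a Borel Haar meager set $B$ with witness $f:K\to\Gamma^\N$. Choose finite sets $Q_n$ with $|Q_n|\ge2$ such that $L=\prod_nQ_n$ contains $f(K)$ and has positive $\mu$-measure. Since each $\phi_{Q_n}$ is unbounded, we can recursively choose finite sets $S_n$ so that the restrictions of $\phi_{Q_n}$ to $S_n$ satisfy the hypothesis of Theorem~\ref{szthm}. Then $A$ or $B$ contains a product $\prod_nT_n$ in which no $T_n$ is $Q_n$-free. So $A$ or $B$ contains $aLb$ for some $a,b\in\Gamma^\N$. In the first case $\mu(a^{-1}Ab^{-1})>0$, and in the second $f^{-1}(a^{-1}Bb^{-1})=K$. Both are impossible, so (2) fails.
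\end{proof}

\section{Remarks and Problems}

The failure in Theorem~\ref{hall} depends on both features of the definitions. If only left translates are allowed, then $\mathbb H^\N$ has a decomposition by Theorem~\ref{left}. If ``Haar meager'' is weakened to ``meager'', then the set $Z$ from the proof of Theorem~\ref{hall} gives one. In the positive direction, Corollary~\ref{abelian} combined with the result of \cite{drvv} on central subgroups shows that every Polish group with uncountable center is decomposable.

As on the real line, a decomposition leads to an Erd\H os--Sierpi\'nski duality.

\begin{cor}\label{duality}
Assume the Continuum Hypothesis. Let $G$ be an uncountable solvable Polish group or $S_\infty$. There is a bijection $\Phi:G\to G$ with $\Phi=\Phi^{-1}$ such that a set $E$ is Haar null if and only if $\Phi(E)$ is Haar meager.
\end{cor}

\begin{proof}
By \cite[Theorem 19.6]{oxtoby}, two $\sigma$-ideals on a set of size $\aleph_1$ are exchanged by an involution provided that
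\begin{enumerate}
\item each contains all singletons and has a base of size at most $\aleph_1$;
\item the whole set is the union of a member of one and a member of the other;
\item in each ideal, the complement of every member contains an uncountable member.
\end{enumerate}
Only (3) remains to be checked. By the Kuratowski--Ulam theorem, if $C\subseteq G$ is a Cantor set and $Y\subseteq G$ is comeager, then $gC\cap Y$ is uncountable for some $g$. Write $G=A\cup B$ with Borel sets $A\in\HN$ and $B\in\HM$. Then $A$ is comeager and $B$ is uncountable. If $N\in\HN$ is Borel, take $C\subseteq G\setminus N$ and $Y=A$; the set $C\cap g^{-1}A$ is as required. If $N\in\HM$ is Borel, take $C\subseteq B$ and $Y=G\setminus N$; the set $gC\setminus N$ is as required.
\end{proof}

No such map exists on $\mathbb H^\N$, whether or not the Continuum Hypothesis holds. An involution cannot exchange two ideals one of which is properly contained in the other.

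The Haar null set in Corollary~\ref{abelian} is $F_{\sigma\delta}$, while in locally compact groups and in $S_\infty$ it can be taken to be $G_\delta$.

\begin{prob}
Does every uncountable abelian Polish group contain a Haar null $G_\delta$ set whose complement is Haar meager?
\end{prob}

Theorem~\ref{hall} uses a density statement and gives an inclusion of ideals. Theorem~\ref{powers} uses only a coloring statement and gives less.

\begin{prob}
Let $\Gamma$ be a countable group such that $\Gamma^\N$ is not decomposable. Is every Haar meager subset of $\Gamma^\N$ Haar null?
\end{prob}

Finally, the count of inversions used in Theorem~\ref{sinfty} is particular to permutations.

\begin{prob}
Is the unitary group of $\ell_2$, with the strong operator topology, decomposable? Is the group of increasing homeomorphisms of $[0,1]$?
\end{prob}

\end{document}
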